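\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
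\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{p}}}
\newcommand{\Catex}{\mathrm{Cat}^{\mathrm{ex}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Equivariant and ordinary hermitian $K$-theory]{On the comparison of equivariant and ordinary hermitian $K$-theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover ordinary derived Witt groups from equivariant ones. Let $G$ be a split simply connected semisimple group over a field $k$ of characteristic not $2$. We prove that for every smooth $G$-variety $X$ the natural morphism of $L$-theory spectra
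\[
\LL_G(X)\otimes_{\LL_G(k)}\LL(k)\to \LL(X)
\]
is an equivalence, and that the same holds for hermitian $K$-theory. This is the hermitian counterpart of Merkurjev's comparison theorem. As an application we compute the Witt groups of all simply connected groups of inner type over nonreal fields.
\end{abstract}

\maketitle

\section{Introduction.}

This paper solves the problem of recovering the hermitian $K$-theory of a smooth variety from its equivariant hermitian $K$-theory, for actions of a split simply connected semisimple group $G$. For algebraic $K$-theory the problem was solved by Merkurjev \cite{Me97}, following the topological work of Hodgkin \cite{Ho75}. For every smooth $G$-variety $X$ he constructed a spectral sequence
\[
\Tor_s^{\Rep(G)}(\KK^G_q(X),\Z)\Longrightarrow \KK_{s+q}(X),
\]
where $\Rep(G)$ is the representation ring. Together with the theorems of Levine \cite{Le93} on groups and of Panin \cite{Pa94} on twisted flag varieties, it is the basic tool for computing $K$-groups of homogeneous varieties.

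As far as we know, no such theorem was available for derived Witt groups or for hermitian $K$-theory. Calm\`es and Hornbostel \cite{CH04} computed the Witt ring of representations of $G$. Zibrowius \cite{Zi15} computed the Witt ring of $G/B$ over an algebraically closed field, and Hemmert and Zibrowius \cite{HZ24} treated many other flag varieties over such fields. For special linear and symplectic groups there are computations based on characteristic classes, see \cite{An15,Pe23}. In $K$-theory one uses a basis of $\Rep(B)$ over $\Rep(G)$. This has no direct analogue for Witt groups, since $\W^*_B(k)=\W^*(k)$ is a torsion module over $\W^*_G(k)$.

Let $\LL(X)$ and $\LL_G(X)$ be the spectra whose homotopy groups are the ordinary and the equivariant derived Witt groups. Theorem~\ref{thm_main} states that over every field $k$ of characteristic not $2$ there is an equivalence
\[
\LL_G(X)\otimes_{\LL_G(k)}\LL(k)\xrightarrow{\simeq}\LL(X).
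\]
The ring $\W^*_G(k)$ is polynomial over $\W^*(k)$, with one generator for each orbit of duality on the fundamental weights. Hence we obtain a spectral sequence
\[
\Tor_s^{\W^*_G(k)}(\W^*_G(X),\W^*(k))^q\Longrightarrow \W^{q-s}(X)
\]
which starts from the homology of an explicit Koszul complex. It applies, for instance, to all $G$-torsors and to all homogeneous varieties $G/H$. In Theorem~\ref{thm_KR} we deduce the same formula for the genuine $C_2$-spectrum $\KR$, whose fixed points give hermitian $K$-theory.

We also treat twisted forms. For a $G$-torsor $E$ over a nonreal field, Theorem~\ref{thm_twist} shows that replacing the augmentation $\LL_G(k)\to\LL(k)$ with evaluation at $E$ computes the twist of $X$ by $E$. For a simply connected group $G'$ of inner type over such a field, Theorem~\ref{thm_inner} gives an isomorphism
\[
\W^n(G')\cong\bigoplus_{J}\W^{n-d_J}(k;\chi_J),
\]
where the summands are Witt groups of hermitian and skew-hermitian forms over Tits algebras. The main theorem needs no assumption on orderings. Over formally real fields, the formula for an arbitrary twist is proved only modulo $2$.

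Section 2 collects the facts on $L$-theory that we need. In Section 3 we describe $\W_G^*(k)$ and show that $\W^*_B(X)\cong\W^*(X)$. In Sections 4 and 5 we prove the main theorem for the single variety $X=G/B$ over a prime field. Modulo $2$ this rests on a computation of Zibrowius and on the homotopy limit theorem of \cite{BKSO}. Away from $2$ it rests on Hodgkin's theorem for a maximal compact subgroup of $G(\R)$.

The last two sections pass from this variety to all varieties. Using a theorem of Samokhin and van der Kallen \cite{SvdK24}, we show that the derived category of $B$-modules, with its duality, is dualizable over that of $G$-modules. A lift of one universal class, the class of the diagonal, then gives an inverse to the comparison morphism for every $X$. By Section 3 this class lies in $\W^*(G/B)$, and Section 5 provides the lift.

\section{Preliminaries on $L$-theory.}

All fields have characteristic not $2$. By a \textit{stack} we mean a quotient $\Yc=[Y/H]$ of a smooth variety over a field by a linear algebraic group, and we put $\BB H=[\Spec k/H]$. The stable $\infty$-category $\Perf(\Yc)$ consists of the bounded complexes with coherent cohomology. For a line bundle $M$ on $\Yc$ let $\LL(\Yc,M)$ be the $L$-theory spectrum of $\Perf(\Yc)$ with the duality $\Hom(-,M)$. We omit $M$ when it is trivial. We write $\pi^n=\pi_{-n}$, so the derived Witt groups are $\W^n=\pi^n\LL$. They are $4$-periodic, and $\W^*(k)$ is concentrated in degrees divisible by $4$. Put $\LL_H(Y)=\LL([Y/H])$, and similarly for other theories.

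We use the following facts about Poincar\'e $\infty$-categories.

(1) \textit{Tensor products} \cite[\S\S5,6]{CDH1}: the $\infty$-category $\Catp$ of Poincar\'e $\infty$-categories is complete, cocomplete and closed symmetric monoidal. The forgetful functor to the $\infty$-category $\Catex$ of small stable $\infty$-categories preserves limits, colimits, tensor products and internal Homs. The linear part of a tensor product of Poincar\'e structures is the tensor product of the linear parts.

(2) \textit{Multiplicativity} \cite{CDH2,CDH4}: there is a lax symmetric monoidal functor $\KR$ from $\Catp$ to genuine $C_2$-spectra. Its underlying spectrum is the connective $K$-theory spectrum $\KK$, its fixed points are the hermitian $K$-theory spectrum, and its geometric fixed points are $\LL$. In particular $\LL(\Yc)$ is a commutative ring spectrum, functorially in $\Yc$.

(3) \textit{Localization} \cite{CDH2}: the functor $\LL$ takes Poincar\'e--Verdier sequences to fibre sequences. For the shifted Poincar\'e structures the metabolic sequence gives equivalences $\LL(\Cc^{[n]})\simeq\Sigma^n\LL(\Cc)$, compatible with external products.

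(4) \textit{Lagrangians} \cite{CDH1,CDH2}: a Poincar\'e object $V$ of $\Cc^{[n]}$ has zero class in $\W^n(\Cc)$ if and only if it has a Lagrangian $\ell\to V$. A Lagrangian gives a null-homotopy of the class. The difference of the null-homotopies given by $\ell$ and $\ell'$ is $\pm[\ell\times_V\ell']\in\W^{n-1}(\Cc)$.

For a module $N$ over a commutative ring spectrum we write $N/u$ for the cone of multiplication by $u$, and $N/(u_1,\dots,u_r)$ for the iterated cone.

\begin{lemma}\label{lem_koszul}
Let $R\to Q$ be a morphism of commutative ring spectra. Suppose that it identifies $\pi^*Q$ with the quotient of $\pi^*R$ by a regular sequence $u_1,\dots,u_r$ of homogeneous elements of even degrees. Let $P$ be a commutative $R$-algebra.
\begin{enumerate}
\item For every $R$-module $N$ we have $N\otimes_RQ\simeq N/(u_1,\dots,u_r)$. There is a convergent spectral sequence from the Koszul homology $H_s(u_1,\dots,u_r;\pi^*N)^q$, $0\le s\le r$, to $\pi^{q-s}(N\otimes_RQ)$.
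\item Suppose that the $u_j$ vanish in $\pi^*P$. Choose null-homotopies of $u_j$ in $P$ and in $Q$, and let $x_j\in\pi^{\deg u_j-1}(P\otimes_RQ)$ be their difference. Then the ordered monomials $x_J=\prod_{j\in J}x_j$, $J\subset\{1,\dots,r\}$, form a basis of $\pi^*(P\otimes_RQ)$ over $\pi^*P$.
\item Let $N$ be a $P$-module with $N\otimes_RQ=0$. If the $u_j$ are nilpotent in $\pi^*P$, then $N=0$. If they are nilpotent in $(\pi^*P)/2$, then $N/2=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Null-homotopies in $Q$ give morphisms $R/u_j\to Q$. Their product $\bigotimes_j R/u_j\to Q$ is an equivalence, since the sequence is regular. The cell filtration of the source gives (1).

For (2), tensor this equivalence with $P$. Each $P/u_j$ is free on two generators, which are mapped to $1$ and $\pm x_j$.

For (3), put $N_j=N/(u_1,\dots,u_j)$. If $N_j=0$, then $u_j$ acts on $\pi^*N_{j-1}$ both invertibly and nilpotently, so $N_{j-1}=0$. The same argument applies to $N_j/2$, whose homotopy groups are annihilated by $4$.
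\end{proof}

The next lemma is well known. Truncation reduces forms to the heart \cite{BW02,SW19}, and sublagrangian reduction makes them semisimple \cite{QSS79}.

\begin{lemma}\label{lem_heart}
Consider a $\Z[\frac12]$-linear stable $\infty$-category with duality and with a bounded $t$-structure. Suppose that the duality preserves the heart and that all objects of the heart have finite length. Then the odd Witt groups vanish, while $\W^0$ and $\W^2$ are the Witt groups of symmetric and of skew-symmetric forms in the category of semisimple objects of the heart.
\end{lemma}

We need d\'evissage and homotopy invariance for stacks. The usual arguments for schemes carry over as follows. Let $p\colon\Pc\to\Yc$ be a smooth separated representable morphism of relative dimension one, with a section $i$ whose image is $D$. The canonical section of $\Oc(D)$ is an $\Oc(D)$-valued form on $\Oc$, nondegenerate outside $D$. Its boundary is a Poincar\'e object $t=(\Oc\to\Oc(D))$ supported on $D$.

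\begin{lemma}\label{lem_dev}
The homomorphism $\W^n(\Yc,M)\to\W_D^{n+1}(\Pc,p^*M(D))$ given by $a\mapsto p^*a\cdot t$ is an isomorphism.
\end{lemma}
\begin{proof}
It is induced by the duality preserving functor $e\mapsto p^*e\otimes t\cong i_*(e\otimes i^*\Oc(D))$. Filter both categories by the codimension of the support in $\Yc\cong D$. By localization it suffices to compare the successive Verdier quotients.

The quotient in codimension $c$ has a bounded $t$-structure. Its heart is the Serre quotient of the category of coherent sheaves with support of codimension at least $c$ by those with support of codimension greater than $c$. The objects of this heart have finite length, and by local duality on the smooth atlas a suitable shift of the duality preserves the heart. Our functor identifies the heart for $\Yc$ with the full subcategory of objects annihilated by the ideal of $D$ in the heart for $\Pc$. This ideal acts nilpotently on every object, so the two hearts have the same semisimple objects. Now apply Lemma~\ref{lem_heart}.
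\end{proof}

\begin{lemma}\label{lem_bundles}
Let $\Yc$ be a stack with a line bundle $M$.
\begin{enumerate}
\item If $\Pc\to\Yc$ is the projectivization of a rank two bundle and $M'$ is a line bundle of odd degree on the fibres, then $\W^*(\Pc,M')=0$.
\item If $\mathcal U\to\Yc$ is a torsor under a line bundle, then $\W^*(\Yc,M)\to\W^*(\mathcal U,M)$ is an isomorphism.
\item If $\Yc^\circ$ is the complement of the zero section in a line bundle $N$, then there is a long exact sequence
\[
\dots\to\W^{n-1}(\Yc,M\otimes N^{-1})\to\W^n(\Yc,M)\to\W^n(\Yc^\circ,M)\to\dots
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the degree be $2a+1$. The duality interchanges the components $\Perf(\Yc)\otimes\Oc(a)$ and $\Perf(\Yc)\otimes\Oc(a+1)$ of the standard semiorthogonal decomposition. Hence the second component of any Poincar\'e object is a Lagrangian.

(2) Write $\mathcal U=\Pc-D$ with $\Pc$ as in (1) and $D$ a section. By (1) the connecting homomorphism $\W^n(\mathcal U,M)\to\W^{n+1}_D(\Pc,p^*M(D))$ is an isomorphism. It takes the pullback of $a$ to $\pm p^*a\cdot t$, so the claim follows from Lemma~\ref{lem_dev}.

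(3) Apply (2) and Lemma~\ref{lem_dev} to the localization sequence of the zero section.
\end{proof}

\section{Equivariant Witt groups.}

From now on $G$ is a split simply connected semisimple group over $k$, with a split maximal torus and a Borel subgroup $T\subset B$. Put $F=G/B$ and $R=\LL_G(k)$. For a dominant weight $\lambda$ let $V(\lambda)$ be the simple $G$-module of highest weight $\lambda$. It is absolutely simple, and its dual is $V(\lambda^*)$ with $\lambda^*=-w_0\lambda$.

\begin{definition}\label{def_v}
Let $O_1,\dots,O_r$ be the orbits of $\omega\mapsto\omega^*$ on the fundamental weights, and put $\varpi_j=\sum_{\omega\in O_j}\omega$. If $O_j=\{\omega\}$, let $V_j$ be $V(\omega)$ with a nondegenerate invariant bilinear form. If $O_j=\{\omega,\omega^*\}$ has two elements, let $V_j$ be $\operatorname{End}V(\omega)$ with the trace form. Put $d_j=0$ if the form on $V_j$ is symmetric and $d_j=2$ if it is skew-symmetric. Define
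\[
v_j=[V_j]-[V_j^{\mathrm{triv}}]\in\W_G^{d_j}(k),
\]
where $V_j^{\mathrm{triv}}$ is the same form with the trivial action.
\end{definition}

The computation of the Witt ring of representations goes back to \cite{CH04}.

\begin{lemma}\label{lem_rep}
We have $\W^*_G(k)=\W^*(k)[v_1,\dots,v_r]$ and $\W_B^*(k)=\W^*(k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_heart} both rings are free over $\W^*(k)$ on the self-dual simple modules. For $B$ the only such module is the trivial one. For $G$ they are the $V(\lambda)$ with $\lambda=\sum a_j\varpi_j$, $a_j\ge0$. The module $\bigotimes V_j^{\otimes a_j}$ has $V(\lambda)$ as a composition factor exactly once, and its other factors have smaller highest weights. So the monomials in the $[V_j]$ are related to this basis by a triangular matrix with units on the diagonal.
\end{proof}

The vanishing used in the next proof is an equivariant form of an observation of Calm\`es and Fasel \cite{CF12}.

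\begin{lemma}\label{lem_borel}
For a smooth $G$-variety $X$ the restriction $\LL_B(X)\to\LL(X)$ is an equivalence.
\end{lemma}
\begin{proof}
Let $\omega_1,\dots,\omega_l$ be the fundamental weights and $\alpha_1,\dots,\alpha_l$ the simple roots. Write $N_\lambda$ for the line bundle given by a character $\lambda$. Filtering the unipotent radical of $B$ presents $[X/T]\to[X/B]$ as a tower of torsors under line bundles. Hence $\W^*_B(X,N_\lambda)\cong\W^*_T(X,N_\lambda)$.

Let $P_i$ be the minimal parabolic subgroup for $\alpha_i$. Since $G$ is simply connected, $[X/B]\to[X/P_i]$ is the projectivization of a rank two bundle. The degree of $N_\lambda$ on its fibres is $\pm\langle\lambda,\alpha_i^\vee\rangle$. Thus $\W^*_T(X,N_\lambda)=0$ if some $\langle\lambda,\alpha_i^\vee\rangle$ is odd.

Put $T_j=\ker\omega_1\cap\dots\cap\ker\omega_j$, so that $T_0=T$ and $T_l=1$. The stack $[X/T_j]$ is the complement of the zero section in $N_{\omega_j}$ over $[X/T_{j-1}]$. Induction on $j$ and Lemma~\ref{lem_bundles}(3) show that $\W^*_{T_j}(X,N_\lambda)=0$ if $\langle\lambda,\alpha_i^\vee\rangle$ is odd for some $i>j$. In particular $\W^*_{T_{j-1}}(X,N_{-\omega_j})=0$. The same exact sequence now gives $\W^*_{T_{j-1}}(X)\cong\W^*_{T_j}(X)$ for all $j$.
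\end{proof}

\section{Signatures of fundamental representations.}

In this section $k=\Q$. Let $\theta$ be the Chevalley involution of $G$. The group $K=G(\R)^\theta$ is a maximal compact subgroup of $G(\R)$, and it is connected. For simple $G$ it is a unitary group in type $C_n$, $n\ge1$, and has fundamental group of order two in the other types. Hence there is a covering $\widetilde K\to K$, of degree a power of $2$, such that $\widetilde K$ is a product of a simply connected group and of unitary groups. Let $I$ be the augmentation ideal of the complex representation ring $\Rep(\widetilde K)$.

Extend the form on $V_j$ sesquilinearly to $V_j\otimes\CC$, and multiply it by $\sqrt{-1}$ if $d_j=2$. The result is a $G(\R)$-invariant hermitian form. On each $V(\omega)\otimes\R$ choose an inner product for which $\theta(g)$ acts as the inverse transpose of $g$. In terms of the induced inner product on $V_j\otimes\CC$, the hermitian form is $\langle\sigma_j-,-\rangle$ for a self-adjoint operator $\sigma_j$. Invariance means that
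\[
\sigma_jg=\theta(g)\sigma_j .
\]
The operator $\sigma_j^2$ is a positive scalar. For $|O_j|=1$ this is Schur's lemma, and for $|O_j|=2$ the operator $\sigma_j$ is transposition. Rescale the inner product so that $\sigma_j^2=1$.

\begin{definition}
The \textit{signature} of $V_j$ is $s_j=[V_j^+]-[V_j^-]\in\Rep(K)$, where $V_j^\pm$ are the eigenspaces of $\sigma_j$. Its character is $g\mapsto\tr(g\sigma_j)$.
\end{definition}

The proof of the next lemma uses the twining characters of Jantzen \cite{Ja73} and standard facts on automorphisms of simply connected groups \cite{St68}.

\begin{lemma}\label{lem_etale}
The elements $s_j-\dim s_j$, $1\le j\le r$, form a basis of $(I/I^2)[\frac12]$ over $\Z[\frac12]$.
\end{lemma}
\begin{proof}
We work in $G(\CC)$. The group $H=G(\CC)^\theta$ is connected and is the complexification of $K$. Choose a $\theta$-stable maximal torus $T'$ contained in a $\theta$-stable Borel subgroup, and let $\Gamma$ be its character lattice. Twisting a representation by $\theta$ gives its dual. So $\theta$ permutes the fundamental weights in $\Gamma$ with orbits $O_j$, and $S=T'^\theta$ is a torus of dimension $r$. It is a maximal torus of $H$, and its centralizer in $G(\CC)$ is $T'$. Put
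\[
\overline T=T'/\{a\theta(a)^{-1}\mid a\in T'\}.
\]
The character lattice of $\overline T$ is $\Gamma^\theta=\bigoplus\Z\varpi_j$, and $S\to\overline T$ is an isogeny of degree $\prod|O_j|$. Let $\Omega$ be the centralizer of $\theta$ in the Weyl group of $T'$.

Choose simple root vectors with $\theta(X_\alpha)=\varepsilon_\alpha X_{\theta\alpha}$, where $\varepsilon_\alpha=\pm1$, and $\varepsilon_\alpha=1$ if $\theta\alpha\ne\alpha$. The restrictions to $S$ of the simple roots, one from each $\theta$-orbit, are linearly independent. So there is $t_0\in S$ with $\alpha(t_0)=\varepsilon_\alpha$ for all simple $\alpha$. Its square is central. Replacing $t_0$ by its $2$-primary component, we may assume that its order is a power of $2$. Now $\theta=\operatorname{Ad}(t_0)\theta_0$, where $\theta_0$ preserves the pinning. In particular every $w\in\Omega$ has a representative $n_w$ fixed by $\theta_0$.

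For $a\in T'$ the element $an_w$ is fixed by $\theta$ if and only if $a\,w(t_0)\,\theta(a)^{-1}=t_0$. Hence the stabilizer in $\Omega$ of the image $\bar t_0\in\overline T$ is $N_H(T')/S=N_H(S)/S$. This is the Weyl group $\Omega_K$ of $K$.

Let $\Lambda=\Z[\frac12,\zeta]$, where $\zeta$ is a root of unity of the same order as $t_0$, and put $P=\Lambda[\Gamma^\theta]$. Choose $c_j\in\Lambda^\times$ such that $\sigma_j^0=c_jt_0^{-1}\sigma_j$ is the identity on the highest weight line of $V_j\otimes\CC$. Consider the function $\Phi_j(a)=\tr(a\sigma_j^0)$ on $T'$. Only $\theta$-fixed weights contribute to it, and $\sigma_j$ has integral trace on each such weight space. So $\Phi_j\in P$, and its leading term is $e^{\varpi_j}$. Since $\sigma^0_jg=\theta_0(g)\sigma_j^0$, the operator $\sigma_j^0$ commutes with the $n_w$, and $\Phi_j$ is $\Omega$-invariant. Each $\Omega$-orbit in $\Gamma^\theta$ contains exactly one dominant weight. Comparing leading terms with those of orbit sums we obtain
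\[
P^\Omega=\Lambda[\Phi_1,\dots,\Phi_r].
\]

The $\Omega$-translates of $\bar t_0$ are $\Lambda$-points of $\Spec P$ of $2$-power order. Distinct translates are disjoint, because $1-\zeta'$ is invertible in $\Lambda$ for every power $\zeta'\ne1$ of $\zeta$. Their union is the set-theoretic preimage of the image of $\bar t_0$ in $\Spec P^\Omega$. Invariants commute with flat base change. Hence the completion of $P^\Omega$ along this image is the ring of $\Omega_K$-invariants in the completion of $P$ along $\bar t_0$.

Let $\widetilde S$ be the preimage of $S$ in the complexification of $\widetilde K$, regarded as a split torus over $\Lambda$. In the same way, the $I$-adic completion of $\Rep(\widetilde K)\otimes\Lambda=\Lambda[\widetilde S]^{\Omega_K}$ is the ring of $\Omega_K$-invariants in the completion of the coordinate ring $\Lambda[\widetilde S]$ along the identity. The morphism $\widetilde S\to\overline T$, $a\mapsto\bar a\bar t_0$, is $\Omega_K$-equivariant. It is \'etale over $\Lambda$, since its degree is a power of $2$. So the induced homomorphism $P^\Omega\to\Rep(\widetilde K)\otimes\Lambda$ is an isomorphism on the two completions. It takes $\Phi_j$ to $c_js_j$. This proves the claim after the faithfully flat extension $\Z[\frac12]\subset\Lambda$.
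\end{proof}

\section{The flag variety over a prime field.}

In this section $k$ is a prime field. We have $F=\Spec k\times_{\BB G}\BB B$, and we prove the following statement.

\begin{theorem}\label{thm_flag}
The morphism $\kappa\colon\LL(k)\otimes_R\LL_B(k)\to\LL(F)$ is an equivalence.
\end{theorem}

We first choose a basis of the source. For a fundamental weight $\omega$ put $\lambda_\omega=[V(\omega)]-\dim V(\omega)\in\Rep(G)$, and put $\lambda_j=\prod_{\omega\in O_j}\lambda_\omega$. Modulo elements of the form $a+a^*$, the element $\lambda_j$ is congruent to $\pm[V_j]\pm\dim V_j$ for all choices of signs. Adding a hyperbolic object, we can therefore represent $v_j$ by a Poincar\'e object $\Vc_j$ whose class in $\Rep(G)$ is $\lambda_j$.

By Lemma~\ref{lem_rep} the object $\Vc_j$ has a Lagrangian $\ell_j$ over $\BB B$ and a Lagrangian $\ell'_j$ over $\Spec k$. The class $u_j=[\ell_j]\in\Rep(B)=\Rep(T)$ satisfies
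\[
u_j+u_j^*=\lambda_j .
\]
By Lemma~\ref{lem_koszul}(2) these Lagrangians define elements $x_j$ of degree $d_j-1$ whose monomials $x_J$ form a basis of the source of $\kappa$. We put
\[
d_J=\deg x_J=\sum_{j\in J}(d_j-1).
\]
Up to sign, $\kappa(x_j)$ is the class of $\ell'_j\times_{\Vc_j}\ell_j$. On $F$ the complexes $\Vc_j$ and $\ell'_j$ are constant of Euler characteristic zero. So $\pm\kappa(x_J)$ is represented by a Poincar\'e object whose class in $\KK_0(F)$ is $u_J=\prod_{j\in J}u_j$.

For a group $S$ with an involution, write $\hat H^*(S)$ for its $\Z/2$-graded Tate cohomology. The next lemma and its proof are due to Zibrowius \cite{Zi15}. We include the argument because we need it for our choice of generators.

\begin{lemma}\label{lem_tate}
The classes $u_J$ form a basis of $\hat H^*(\KK_0(F))$ over $\Z/2$.
\end{lemma}
\begin{proof}
By \cite{St75} the ring $\Rep(T)$ is free over the polynomial ring $\Rep(G)=\Z[\lambda_\omega]$, and $\KK_0(F)=\Rep(T)/(\lambda_\omega)$, see also \cite{Pa94}. The only self-dual character is the trivial one, so $\hat H^*(\Rep(T))=\Z/2$. We divide by the $\lambda_\omega$ one orbit at a time.

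Let $S$ be the ring obtained before the $j$-th step. The element $\lambda_j=u_j+u_j^*$ is not a zero divisor in $S$ and acts as zero on $\hat H^*(S)$. We obtain an exact sequence of $\hat H^*(S)$-modules
\[
0\to\hat H^*(S)\to\hat H^*(S/\lambda_j)\to\hat H^{*+1}(S)\to0
\]
in which $u_j$ is mapped to $1$. Thus $\hat H^*(S/\lambda_j)$ is free on $1$ and $u_j$. If $O_j=\{\omega,\omega^*\}$ has two elements, then the kernel of $S/\lambda_j\to S/(\lambda_\omega,\lambda_{\omega^*})$ is $(\lambda_\omega)/(\lambda_j)\oplus(\lambda_{\omega^*})/(\lambda_j)$. The involution interchanges the summands, so this further quotient does not change the Tate cohomology.
\end{proof}

\begin{lemma}\label{lem_mod2}
The morphism $\kappa/2$ is an equivalence.
\end{lemma}
\begin{proof}
The Poincar\'e objects representing $\pm\kappa(x_J)$ define a Poincar\'e functor
\[
\Psi\colon\bigoplus_J\Perf(k)^{[-d_J]}\to\Perf(F).
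\]
We have to show that $\LL(\Psi)/2$ is an equivalence. For a smooth quasi-projective variety over a field of finite virtual $2$-cohomological dimension, the natural morphism $\LL\to\KK^{tC_2}$ is an equivalence modulo $2$ \cite{BKSO}. So it suffices to show that $\KK(\Psi)^{tC_2}$ is an equivalence.

By Lemma~\ref{lem_tate} the homomorphism of $\Z[C_2]$-lattices $\KK_0(\Psi)$ is an isomorphism on Tate cohomology. This remains true after tensoring with any $\Z[C_2]$-module. Indeed, adding a free module to the source we can make the homomorphism surjective. Its kernel is then a lattice without Tate cohomology, hence a free $\Z[C_2]$-module, and the resulting short exact sequence splits over $\Z$.

Since $F$ is cellular, $\KK_n(\Psi)=\KK_0(\Psi)\otimes\KK_n(k)$, compatibly with the involutions. So $\KK(\Psi)$ is an isomorphism on the Tate cohomology of every homotopy group. The spectra are connective, and the Tate construction commutes with the limit of the Postnikov tower \cite[Lemma I.2.6]{NS18}. The claim follows.
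\end{proof}

Now let $k=\Q$. For a compact space $Y$ put $h(Y)=\LL(C(Y))[\frac12]$, where $C(Y)$ is the ring of continuous complex functions with complex conjugation. By \cite[Theorem A]{LNS23} the functor $h$ is multiplicatively equivalent to complex topological $K$-theory with $2$ inverted. A hermitian bundle corresponds to the difference of its positive and negative parts. The skew-hermitian line $\langle\sqrt{-1}\rangle$ is a unit of degree $2$. For a manifold $Y$ let $h(Y)$ be the limit over its compact subsets.

Let $X$ be a smooth quasi-projective variety over $\Q$. The set $X(\R)$ is contained in an affine open subvariety, so restriction of functions gives a natural morphism of commutative ring spectra
\[
\sign\colon\LL(X)\to h(X(\R)).
\]
The next lemma is a special case of the comparison theorem of Brumfiel, as extended in \cite{KSW16}. For $F$ it has a short direct proof.

\begin{lemma}\label{lem_sign}
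The morphism $\LL(F)\otimes_{\LL(\Q)}h(\pt)\to h(F(\R))$ is an equivalence.
\end{lemma}
\begin{proof}
Filter $F$ by open unions of Bruhat cells. Each cell is a coordinate subspace $Z$ in an open subset $\A^n\subset F$. By localization and excision it suffices to compare the two theories of $\A^n$ with supports in $Z$. By the Thom isomorphism \cite{Ne07} the module $\W^*_Z(\A^n)$ is free of rank one over $\W^*(\Q)$. Its generator is a product of Thom classes of $0\in\A^1$. This Thom class is $\partial\langle z\rangle$, where $z$ is the coordinate \cite[\S5]{An16}. The signature of $\langle z\rangle$ takes the values $\pm1$ on the two half-lines, so its boundary is twice a generator of $h^1(\R,\R-0)$. As $2$ is invertible, the Thom class is mapped to a generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_flag}]
If $k$ is finite, then $4=0$ in $\W^0(k)$ and Lemma~\ref{lem_mod2} suffices. Let $k=\Q$. It remains to show that $\kappa[\frac12]$ is an equivalence. Since $\W^0(\Q)[\frac12]=\Z[\frac12]$, the ring $h^*(\pt)$ is free of rank two over $\W^*(\Q)[\frac12]$. By Lemma~\ref{lem_sign} we need to show that the elements $\sign\kappa(x_J)$ form a basis of $h^*(F(\R))$.

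We have $F(\R)=K/(K\cap T(\R))$. So $F(\R)$ is the quotient of the connected group $\widetilde K$ by a finite $2$-subgroup, and $h^*(F(\R))\cong h^*(K)\cong h^*(\widetilde K)$.

Let $\Sigma K$ be the union of two cones on $K$. Clutching along $K\subset G(\R)$ defines a tensor functor from representations of $G$ to real vector bundles on $\Sigma K$, trivialized over both cones. It gives a morphism from the square $\LL(G)$, $\LL(\Q)$, $\LL(\Q)$, $R$ associated to $G=\Spec\Q\times_{\BB G}\Spec\Q$ to the Mayer--Vietoris square of $\Sigma K$ for $h$. The pullback of $\kappa(x_j)$ to $G$ is the difference of null-homotopies of $v_j$ in the two copies of $\LL(\Q)$. Hence the coboundary of its image in $h^{d_j-1}(K)$ is, up to sign, the image of $v_j$ in $h^{d_j}(\Sigma K)$. The latter is a unit multiple of the virtual bundle obtained by clutching from $s_j-\dim s_j$. The coboundary is injective in odd degrees. Thus $\sign\kappa(x_j)$ restricts on $K$ to a unit multiple of $\beta(s_j)$, where $\beta$ assigns to a representation its class in odd topological $K$-theory.

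By Hodgkin's theorem \cite{Ho67}, $\beta$ identifies the topological $K$-theory of $\widetilde K$ with the exterior algebra on $I/I^2$. Lemma~\ref{lem_etale} finishes the proof.
\end{proof}

\section{The class of the diagonal.}

In this section $G$ and $B$ are taken over a prime field. Put $\Ac=\Perf(\BB G)$ and $\Cc=\Perf(\BB B)$. The morphism $p\colon\BB B\to\BB G$ is smooth and projective with fibre $F$. We use the following result \cite[Theorems 1.2, 1.5]{SvdK24}.

\begin{theorem}\label{thm_SvdK}
There are objects $E_1,\dots,E_N\in\Cc$ such that $p_*(E_i^\vee\otimes E_i)=\Oc$, such that $p_*(E_i^\vee\otimes E_j)=0$ for $i>j$, and whose pullbacks to $F$ form a full exceptional collection.
\end{theorem}

\begin{lemma}\label{lem_tensor}
For every morphism of stacks $f\colon\Xc\to\BB G$ the functor
\[
\Perf(\Xc)\otimes_\Ac\Cc\to\Perf(\Xc\times_{\BB G}\BB B)
\]
is an equivalence in $\Catex$. The pairing $(c,c')\mapsto p_*(c\otimes c')$ exhibits $\Cc$ as its own dual among $\Ac$-modules in $\Catex$.
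\end{lemma}
\begin{proof}
By the projection formula, $p^*$ and $p_*$ form an $\Ac$-linear adjunction, which survives tensoring with $\Perf(\Xc)$. The objects of $\Cc$ are dualizable. So the mapping spectrum from $e\boxtimes c$ to $e'\boxtimes c'$ in the source is that from $e$ to $e'\otimes f^*p_*(c^\vee\otimes c')$ in $\Perf(\Xc)$. By base change the same holds in the target. Hence the functor is fully faithful.

Let $q$ be the projection to $\Xc$ and let $e$ be an object of the target. For $i=N,\dots,1$ in turn, replace $e$ by the cone of $q^*q_*(E_i^\vee\otimes e)\otimes E_i\to e$. The resulting object $e'$ satisfies $q_*(E_i^\vee\otimes e')=0$ for all $i$. By base change and Theorem~\ref{thm_SvdK} it vanishes on each geometric fibre of $q$, so it is zero. Thus $e$ is a finite extension of external products, and the functor is essentially surjective.

For $\Xc=\BB B$ we see that the structure sheaf $\Oc_\Delta$ of the diagonal is an object of $\Cc\otimes_\Ac\Cc$. Take it as the coevaluation. Both composites in the triangle identities are $c\mapsto \mathrm{pr}_{1*}(\Oc_\Delta\otimes \mathrm{pr}_2^*c)\cong c$. They are equivalences, so the pairing is perfect.
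\end{proof}

With its standard duality $\Ac$ is a commutative algebra in $\Catp$. We call its modules \textit{Poincar\'e modules}. Their tensor products and internal Homs over $\Ac$ are computed by bar and cobar constructions, so the forgetful functor to $\Ac$-modules in $\Catex$ preserves them.

This forgetful functor is also conservative. Indeed, the Poincar\'e structure of $\Ac$ has zero linear part, because $2$ is invertible. A Poincar\'e module $\Mc$ is a retract of $\Ac\otimes\Mc$ in $\Catp$, so its linear part is zero as well. Hence its Poincar\'e structure is determined by its duality. In particular the equivalence of Lemma~\ref{lem_tensor} is an equivalence of Poincar\'e modules.

\begin{lemma}\label{lem_dual}
The Poincar\'e module $\Cc$ is dualizable, and its dual is equivalent to $\Cc^{[m]}$ for some integer $m$.
\end{lemma}
\begin{proof}
Let $\Cc^\vee=\Hom_\Ac(\Cc,\Ac)$ be the internal Hom. The morphism $\Cc^\vee\otimes_\Ac\Cc\to\Hom_\Ac(\Cc,\Cc)$ is an equivalence by Lemma~\ref{lem_tensor} and conservativity. So $\Cc$ is dualizable.

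The dual $\Cc^\vee$ is a module over the algebra $\Cc$. The relative canonical bundle of $p$ has a square root $\vartheta$, because the half-sum of the positive roots is a character of $B$. By Lemma~\ref{lem_tensor} the underlying $\Cc$-module of $\Cc^\vee$ is free on the functor $\tau=p_*(\vartheta\otimes-)$.

By the Yoneda lemma an object $p_*(c\otimes-)$ of $\Cc^\vee$ is determined up to isomorphism by its underlying exact functor. The underlying functor of the dual $D\tau$ is $c\mapsto\tau(c^\vee)^\vee$. Serre duality therefore gives $D\tau\cong\tau[n]$, where $n=\dim F$.

The group of morphisms $\tau\to D\tau[-n]$ is $H^0(\BB B,\Oc)$, which is the prime field, and its nonzero elements are isomorphisms. Transposition acts on it by a sign. If the sign is $+1$, then $\tau$ is a Poincar\'e object of $(\Cc^\vee)^{[-n]}$. If it is $-1$, then $\tau[1]$ is a Poincar\'e object of $(\Cc^\vee)^{[2-n]}$. In both cases we get a $\Cc$-linear Poincar\'e functor from $\Cc$ to a shift of $\Cc^\vee$. It is an equivalence on the underlying categories, hence an equivalence.
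\end{proof}

The last ingredient is the familiar argument which derives a K\"unneth formula from a decomposition of the diagonal.

\begin{lemma}\label{lem_formal}
Let $\Theta$ be a lax symmetric monoidal functor from Poincar\'e modules to spectra. Consider the product morphisms
\[
\kappa_\Mc\colon\Theta(\Mc)\otimes_{\Theta(\Ac)}\Theta(\Cc)\to\Theta(\Mc\otimes_\Ac\Cc).
\]
If $\kappa_{\Cc^\vee}$ is surjective on $\pi_0$, then $\kappa_\Mc$ is an equivalence for every $\Mc$.
\end{lemma}
\begin{proof}
We omit the subscripts of the tensor products. The coevaluation takes $1\in\pi_0\Theta(\Ac)$ to an element of $\pi_0\Theta(\Cc^\vee\otimes\Cc)$. Lift this element to $\delta\in\pi_0(\Theta(\Cc^\vee)\otimes\Theta(\Cc))$. Define $\psi_\Mc$ as the composition
\begin{multline*}
\Theta(\Mc\otimes\Cc)\xrightarrow{\id\otimes\delta}\Theta(\Mc\otimes\Cc)\otimes\Theta(\Cc^\vee)\otimes\Theta(\Cc)\\
\to\Theta(\Mc\otimes\Cc\otimes\Cc^\vee)\otimes\Theta(\Cc)\xrightarrow{\mathrm{ev}}\Theta(\Mc)\otimes\Theta(\Cc).
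\end{multline*}
The triangle identity gives $\kappa_\Mc\psi_\Mc\simeq\id$. The morphism $\kappa_\Ac$ is an equivalence, so $\psi_\Ac\kappa_\Ac\simeq\id$ as a morphism of $\Theta(\Ac)$-modules. Associativity of products gives $\psi_\Mc\kappa_\Mc\simeq\id_{\Theta(\Mc)}\otimes(\psi_\Ac\kappa_\Ac)\simeq\id$.
\end{proof}

\section{A hermitian analogue of Merkurjev's theorem.}

We return to an arbitrary field $k$ of characteristic not $2$.

\begin{theorem}\label{thm_main}
Let $G$ be a split simply connected semisimple group over $k$ and let $X$ be a smooth $G$-variety. Then the natural morphism of commutative ring spectra
\[
\LL_G(X)\otimes_{\LL_G(k)}\LL(k)\to\LL(X)
\]
is an equivalence. Thus $\LL(X)\simeq\LL_G(X)/(v_1,\dots,v_r)$, and there is a convergent spectral sequence
\[
E_2^{-s,q}=H_s(v_1,\dots,v_r;\W^*_G(X))^q\Longrightarrow\W^{q-s}(X),\qquad 0\le s\le r.
\]
\end{theorem}
\begin{proof}
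Let $\Ac$ and $\Cc$ be as in Section 6, over the prime field $k_0\subset k$. Over $k_0$ we have $\BB B\times_{\BB G}\BB B=[F/B]$. Lemmas~\ref{lem_tensor} and~\ref{lem_borel} give
\[
\LL(\Cc\otimes_\Ac\Cc)\simeq\LL_B(F)\simeq\LL(F).
\]
Together with $\LL_B(k_0)\simeq\LL(k_0)$, this identifies $\kappa_\Cc$ for $\Theta=\LL$ with the equivalence of Theorem~\ref{thm_flag}. By Lemma~\ref{lem_dual} the morphism $\kappa_{\Cc^\vee}$ is a suspension of $\kappa_\Cc$. So Lemma~\ref{lem_formal} applies.

Take $\Mc=\Perf([X/G])$. By Lemma~\ref{lem_tensor} we obtain
\[
\LL_G(X)\otimes_{\LL(\Ac)}\LL(\Cc)\simeq\LL_B(X).
\]
For $X=\Spec k$ this reads $\LL_G(k)\otimes_{\LL(\Ac)}\LL(\Cc)\simeq\LL_B(k)$. Hence
\[
\LL_G(X)\otimes_{\LL_G(k)}\LL_B(k)\simeq\LL_B(X).
\]
Lemma~\ref{lem_borel}, applied to $X$ and to $\Spec k$, gives the first claim. The others follow from Lemmas~\ref{lem_rep} and~\ref{lem_koszul}(1).
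\end{proof}

\begin{theorem}\label{thm_KR}
Under the same assumptions the morphism of genuine $C_2$-spectra
\[
\KR_G(X)\otimes_{\KR_G(k)}\KR(k)\to\KR(X)
\]
is an equivalence.
\end{theorem}
\begin{proof}
The underlying spectrum and the geometric fixed points preserve colimits and tensor products, and together they detect equivalences. On geometric fixed points we have Theorem~\ref{thm_main}. On underlying spectra we need Merkurjev's theorem in the form $\KK_G(X)\otimes_{\KK_G(k)}\KK(k)\simeq\KK(X)$, which we deduce as follows.

External products generate $\KK_0(\Cc^\vee\otimes_\Ac\Cc)$, so Lemma~\ref{lem_formal} applies to $\Theta=\KK$. As above we get $\KK_G(X)\otimes_{\KK_G(k)}\KK_B(k)\simeq\KK_B(X)$. We now use homotopy invariance, d\'evissage and localization in equivariant $K$-theory \cite{Th87}. They allow us to replace $B$ by $T$. In the notation of Lemma~\ref{lem_borel}, they also identify $\KK_{T_j}(X)$ with the cone of multiplication by $1-[N_{-\omega_j}]$ on $\KK_{T_{j-1}}(X)$, compatibly with pullback from $\Spec k$. Hence
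\[
\KK_{T_{j-1}}(X)\otimes_{\KK_{T_{j-1}}(k)}\KK_{T_j}(k)\simeq\KK_{T_j}(X).
\]
Composing these equivalences gives the claim.
\end{proof}

A $G$-torsor $E$ over $k$ is a morphism $\Spec k\to\BB G$. Let $\LL(k)_E$ be $\LL(k)$ with the resulting $R$-algebra structure, and let $q_j(E)\in\W^{d_j}(k)$ be the image of $v_j$. It is the difference between the twist of the form $V_j$ by $E$ and the form $V_j$ itself.

\begin{corollary}\label{cor_hom}
Let $G$ be as in Theorem~\ref{thm_main}.
\begin{enumerate}
\item For every closed subgroup $H\subset G$ we have $\LL(G/H)\simeq\LL_H(k)/(v_1,\dots,v_r)$.
\item For every $G$-torsor $E$ over $k$ we have $\LL(E)\simeq\LL(k)/(q_1(E),\dots,q_r(E))$.
\item The module $\W^*(G)$ is free over $\W^*(k)$, with one generator of degree $d_J$ for each $J\subset\{1,\dots,r\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The quotient stacks of $G/H$ and of $E$ by $G$ are $\BB H$ and $\Spec k$. For (3) take the trivial torsor in (2).
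\end{proof}

For example, let $G$ be of type $G_2$ and let $E$ correspond to an octonion algebra with norm form $\nu$. For the $7$-dimensional representation we get $q_1(E)=\nu$. The class $q_2(E)$ vanishes over the function field of the Pfister form $\nu$, so it is a multiple of $\nu$. The spectral sequence degenerates for degree reasons. Writing $\W(k)=\W^0(k)$, we find that $\W^n(E)$ for $n=0,1,2,3$ is
\[
\W(k)/\nu,\qquad 0,\qquad \operatorname{Ann}(\nu),\qquad \operatorname{Ann}(\nu)\oplus\W(k)/\nu .
\]

\begin{remark}
Theorem~\ref{thm_main} fails for $G=\mathrm{PGL}_2$ and $X=\PP^1$. Here $\W_G^*(k)$ is polynomial on one generator of degree $0$, and $\W_G^*(X)=\W^*(k)$. So the tensor product is concentrated in degrees $0$ and $3$ modulo $4$, while $\W^1(\PP^1)\ne0$.
\end{remark}

We now turn to twisted forms. By Lemma~\ref{lem_rep} we have $\LL_{G\times G}(k)\simeq R\otimes R$, where the tensor product is taken over $\LL(k)$.

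\begin{lemma}\label{lem_diag}
Let $Z$ be a smooth $G\times G$-variety and let $G$ act on it diagonally. Consider the morphism
\[
P=\LL_{G\times G}(Z)\otimes_{R\otimes R}R\to\LL_G(Z).
\]
It is an equivalence if the $v_j$ are nilpotent in $\pi^*P$. It is an equivalence modulo $2$ if they are nilpotent in $(\pi^*P)/2$.
\end{lemma}
\begin{proof}
Apply $-\otimes_R\LL(k)$. By Theorem~\ref{thm_main} for $G\times G$ and for $G$, both sides become $\LL(Z)$, compatibly with the morphism. Now apply Lemma~\ref{lem_koszul}(3) to the cone.
\end{proof}

\begin{theorem}\label{thm_twist}
Let $X$ be a smooth quasi-projective $G$-variety, let $E$ be a $G$-torsor over $k$, and let ${}^EX=(X\times E)/G$ be the twisted form. The morphism
\[
\LL_G(X)\otimes_R\LL(k)_E\to\LL({}^EX)
\]
is an equivalence modulo $2$. It is an equivalence if $E$ has a point over every real closure of $k$, in particular if $k$ is nonreal.
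\end{theorem}
\begin{proof}
This is the morphism of Lemma~\ref{lem_diag} for $Z=X\times E$. In its source $v_j$ equals $q_j(E)$. This is the class of a form of even rank, so its square is divisible by $2$. Under the additional assumption all its signatures vanish. It is then $2$-primary torsion by Pfister's local-global principle, and hence nilpotent.
\end{proof}

Finally, let $G'$ be a simply connected semisimple group of inner type. It is the twist of a split group $G$ by a torsor $E$ under $G/\mu$, where $\mu$ is the centre of $G$. The stack $\Gc=[E/G]$ is a $\mu$-gerbe over $k$. For a smooth variety $Y$ the category $\Perf(Y\times\Gc)$ is the direct sum of its parts of weight $\chi$, where $\chi$ runs over the characters of $\mu$. The duality interchanges $\chi$ and $-\chi$. So there is a multiplicative grading
\[
\W^*(Y\times\Gc)=\bigoplus_{2\chi=0}\W^*(Y;\chi),\qquad \W^*(Y;0)=\W^*(Y).
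\]
Sheaves of weight $\chi$ on $\Gc$ are modules over the Tits algebra $A_\chi$. For $2\chi=0$ choose an orthogonal involution on $A_\chi$. Then $\W^0(k;\chi)$ and $\W^2(k;\chi)$ are the Witt groups of hermitian and of skew-hermitian forms over $A_\chi$, and the odd groups vanish. Put $\chi_J=\sum_{j\in J}\varpi_j|_\mu$. Since the $\varpi_j$ are self-dual, $2\chi_J=0$.

\begin{theorem}\label{thm_inner}
Let $k$ be a nonreal field and let $G'$ be a simply connected semisimple group of inner type over $k$. Then for every $n$ there is an isomorphism
\[
\W^n(G')\cong\bigoplus_{J\subset\{1,\dots,r\}}\W^{n-d_J}(k;\chi_J).
\]
\end{theorem}
\begin{proof}
Let $Z=(G\times G)\times^GE$ be induced from $E$ along the diagonal. Then $[Z/G\times G]=\Gc$. The stack $[Z/G]=\Gc\times_{\BB G\times\BB G}\BB G$ is the automorphism group of the $G$-torsor $E\to\Gc$, which is $G'\times\Gc$.

The image of $v_j$ in $\W^*(\Gc)$ is $y-c$, where $y$ has weight $\chi_{\{j\}}$, the class $c$ has weight $0$, and both are represented by forms of rank $\dim V_j$. Modulo $2$ its square is the element $y^2+c^2\in\W^*(k)$, which has even rank. Since $k$ is nonreal, both $2$ and this element are nilpotent. So $v_j$ is nilpotent in $\W^*(\Gc)$, and Lemma~\ref{lem_diag} gives
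\[
\LL(\Gc)\otimes_{R\otimes R}R\simeq\LL(G'\times\Gc).
\]

Apply Lemma~\ref{lem_koszul}(2) to the regular sequence
\[
v_j\otimes1-1\otimes v_j=[V_j\boxtimes\Oc]-[\Oc\boxtimes V_j].
\]
Over both $\Gc$ and $\BB G$ use the null-homotopy given by the diagonal Lagrangian in $V_j\perp-V_j$. On $G'\times\Gc$ the two Lagrangians become the diagonal and the graph of the tautological automorphism $g$. Hence $\pm x_j$ is represented by a form on the complex $V_j\xrightarrow{1-g}V_j$, which has pure weight $\chi_{\{j\}}$. Thus $\W^*(G'\times\Gc)$ is free over $\W^*(\Gc)$ on elements $x_J$ of degree $d_J$ and weight $\chi_J$. Taking the part of weight zero gives the claim.
\end{proof}

\end{document}
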